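\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dRL}{\textsf{dRL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ctrl}{\mathit{ctrl}}
\newcommand{\plant}{\mathit{plant}}
\newcommand{\true}{\mathit{true}}

\begin{document}
\title{Deciding Refinement of Hybrid Control Loops\\ Beyond Idempotent Controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Refinement Beyond Idempotent Controllers}
\institute{}
\maketitle

\begin{abstract}
This paper studies when refinement between two controller--plant loops of differential refinement logic \dRL{} is decidable.
Prebet and Platzer reduced the question to the safety of one differential equation, provided that the abstract controller is idempotent, which excludes counters, integrators and filters.
The reduction is extended here to controllers with memory.
It covers linear filters of any dimension and triangular polynomial updates of any degree, in the presence of nondeterminism, arbitrary tests, and resets of continuous variables.
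The procedure computes how often the abstract loop has to be unfolded.
The hypothesis on the controller cannot be dropped altogether: refinement is then $\Pi^1_1$-complete, even if the plant is only a clock and the controllers use a single variable.

\keywords{Refinement \and Hybrid systems \and Decidability \and Orbit problem}
\end{abstract}

\section{Introduction}

A common model of an embedded system is a loop $(\ctrl;\plant)^*$ in which a discrete controller alternates with a differential equation.
Differential refinement logic \dRL{} \cite{LoosP16} expresses that one such loop refines another,
\begin{equation}\label{eq:ref}
(\ctrl_a;\plant_a)^*\le(\ctrl_b;\plant_b)^*,
\end{equation}
so that safety properties of the abstract loop on the right carry over to the concrete loop on the left.
Prebet and Platzer \cite[Thm.~4]{PrebetP24} proved that the validity of \eqref{eq:ref} is decidable under three assumptions.
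The controllers leave all continuous variables unchanged, among them a global clock.
One safety formula about $\plant_a$ is decidable.
Finally, the abstract controller is \emph{idempotent}: $\ctrl_b;\ctrl_b=\ctrl_b$.

Idempotence holds for controllers that only react to the current state of the plant.
It typically fails once a controller accumulates information, as a counter, the integral term of a PID controller, or a state observer does.
The difficulty is that a plant may evolve for zero time.
A single step of $\ctrl_a$ can then be matched by any number of steps of $\ctrl_b$, and that number can depend on the initial state.

This paper replaces idempotence by a much weaker condition, \emph{cascade-boundedness} (Theorem~\ref{thm:decide}).
It admits controllers with any number of memories, each of which is either left alone or advanced by its own update map in each run.
That map can be linear, or triangular and polynomial, with coefficients that depend on the plant state.
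Arbitrary tests and nondeterministic choices may decide which memories advance.
The condition also holds for \emph{every} controller that counts its own executions, which is the example of a non-idempotent controller given in \cite{PrebetP24}.
The other two assumptions are weakened as well.
Controllers may reset every continuous variable except the clock, and the safety formula only concerns the abstract evolution domain.

The proof first splits \eqref{eq:ref} exactly into continuous conditions and a discrete reachability condition (Theorem~\ref{thm:split}).
The latter concerns uncountably many pairs of states.
It is decided by bounding the number of controller steps at pairs of maximal transcendence degree and continuing with a set of smaller dimension.

The best one could hope for is the same theorem with no hypothesis on the controller.
That statement is false.
Validity of \eqref{eq:ref} is $\Pi^1_1$-complete when both plants are $t'=1$ and the controllers mention just one variable (Theorem~\ref{thm:pi11}).
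Between these cases lie the controllers that test their own variables only by equations.
For them a finite unfolding always suffices, but it cannot be computed (Theorem~\ref{thm:equational}).

\section{Related Work}

Loos and Platzer introduced \dRL{} \cite{LoosP16}.
The semantics used here, and the theorem being improved, are due to Prebet and Platzer \cite{PrebetP24}.
Two ideas in Section~\ref{sec:split} come from their proof: the clock identifies runs of duration zero, and final values of differential symbols reveal the differential equation.
Later work develops refinement for refactorings \cite{PrebetP26} and for differential-algebraic programs \cite{HellwigQP26}.
We are not aware of a later extension of the decidable class of loops.
Equational postconditions of differential equations are handled by a theorem of Platzer and Tan \cite{PlatzerT20}.

Kannan and Lipton \cite{KannanL86} decide whether the orbit of a rational vector under a rational matrix contains a given vector.
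Holden and Renner \cite{HoldenR26} extend this to rational function fields.
The affine case of Lemma~\ref{lem:orbit} is essentially their result, for which a short proof is included.
Its nonlinear case is the classical height argument, with Moriwaki's heights \cite{Moriwaki00}.
Baier et al.\ \cite{BaierEtAl21} ask whether a parametric linear system reaches its target for \emph{some} parameter value.
Refinement asks for reachability at \emph{all} points of a semialgebraic set, along paths that pass the controller's tests.
For unrestricted polynomial maps, reachability between two points is already as hard as the Skolem problem \cite{MullnerMK24}.

The lower bound uses a real number as a stack of digits \cite{KoiranCG94}.
It also lets a nondeterministic device guess an error in an encoded recurrent computation, as in the universality problem for timed automata \cite{AlurD94}.
Kurganskyy et al.\ \cite{KurganskyyPS08} simulate counter machines in dimension one by means of powers and roots.
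Theorem~\ref{thm:pi11} needs no roots, and its lower bound lies beyond the arithmetical hierarchy.

\section{Control Loops in \dRL}\label{sec:loops}

This section recalls the part of \dRL{} \cite{PrebetP24} that is needed.
Terms are polynomials with rational coefficients, and tests and evolution domains are first-order formulas of real arithmetic.
None of them contains differential symbols.
A set or function is \emph{semialgebraic} if such a formula defines it.
Quantifiers can be eliminated effectively \cite{Tarski51}.

\subsection{Syntax}

A \emph{controller} is a program built from tests $?\phi$, assignments $u:=\theta$ and nondeterministic assignments $u:=*$ by choice $\cup$ and sequential composition.

\begin{definition}[Control loops]\label{def:loops}
A \emph{pair of control loops} consists of $\alpha^*$ and $\beta^*$, where $\alpha\equiv\ctrl_a;\plant_a$ and $\beta\equiv\ctrl_b;\plant_b$ for controllers $\ctrl_a,\ctrl_b$ and
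\[
\plant_a\equiv\{y'=p(x)\,\&\,Q\},\qquad \plant_b\equiv\{y'=q(x)\,\&\,R\}.
\]
Here $x$ lists the $n$ variables of both programs and $y$ lists the continuous ones.
Both plants contain the equation $t'=1$, and neither controller writes the clock $t$.
\end{definition}

Unlike in \cite{PrebetP24}, the controllers may write the other variables of $y$.

\begin{example}[Cruise control]\label{ex:cruise}
A car with speed $v$ either brakes and counts this in $c$, or tracks the speed $r$ with a PI controller.
The integral $i$ is frozen while some saturation condition $\mathit{sat}(i,v)$ holds.
A timer $\tau$ is reset in every cycle.
\begin{align*}
\ctrl_b&\equiv\big((a:=-b;\ c:=c+1)\cup\mathit{track}\big);\ \tau:=0\\
\mathit{track}&\equiv\big(?\mathit{sat}\cup(?\lnot\mathit{sat};\ i:=i+T(r-v))\big);\ a:=K_P(r-v)+K_I\,i\\
\plant_b&\equiv\{v'=a-Dv^2,\ \tau'=1,\ t'=1\ \&\ \tau\le T\}
\end{align*}
Each of the variables $c$, $i$ and $\tau$ puts this loop outside the theorem of \cite{PrebetP24}.
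\end{example}

\subsection{Semantics}

States assign real values to variables and to differential symbols.
Programs denote relations on states, with the usual meaning for controllers and reflexive transitive closure for $^*$.
A run of $\plant_a$ lets $y$ follow the differential equation for some duration $r\ge0$, with $Q$ true at all times in $[0,r]$.
It ignores the initial value of $y'$, ends with $y'=p(x)$, and changes nothing except $y$ and $y'$.
In particular, a run of duration zero tests $Q$ and sets $y'$.

The formula $[\gamma]\phi$ holds in a state if $\phi$ holds after every run of $\gamma$ from there.
The formula $\gamma\le\delta$ holds in a state if every $\gamma$-successor of it is a $\delta$-successor.
A formula is \emph{valid} if it holds in all states.

Throughout, $A,B\subseteq\R^n\times\R^n$ are the relations on the values of $x$ defined by
\[
\ctrl_a;?Q\qquad\text{and}\qquad\ctrl_b;?R,
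\]
respectively.
Both are semialgebraic, with computable defining formulas.
So is $B^{\le k}=B\cup B^2\cup\dots\cup B^k$.
A \emph{path} is a sequence $x_0,\dots,x_N$ with $N\ge1$ and $(x_{j-1},x_j)\in B$ for all $j$.
The pairs joined by a path form $B^+=\bigcup_{k\ge1}B^k$.

\section{Decomposition of Refinements}\label{sec:split}

The first step needs no assumption on the controllers.

\begin{theorem}[Exact decomposition]\label{thm:split}
For a pair of control loops, $\alpha^*\le\beta^*$ is valid iff the following three conditions hold:
\begin{enumerate}
\item[\textup{(D)}] $A\subseteq B^+$;
\item[\textup{(E)}] $[\ctrl_a][\plant_a]\,p(x)=q(x)$ is valid;
\item[\textup{(S)}] $[\ctrl_a][\plant_a]\,R$ is valid.
\end{enumerate}
Likewise, $\alpha\le\beta\cup\dots\cup\beta^k$ is valid iff $A\subseteq B^{\le k}$, \textup{(E)} and \textup{(S)} hold.
\end{theorem}

Every state that $\alpha$ reaches has to be a final state of $\plant_b$, which gives (E) and (S).
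Runs in which the clock stands still give (D).
Conversely, the abstract loop can perform all its controller steps at once and then follow the concrete trajectory.
The proof is in Appendix~\ref{app:split}.

Condition (E) is always decidable.
Indeed, for a polynomial differential equation, a semialgebraic domain $Q$ and a polynomial $e$, the formula $[y'=p\,\&\,Q]\,e=0$ is equivalent to a computable first-order formula \cite{PlatzerT20}.
Condition (S) is a safety question about one differential equation.
Thus (D) is the only place where iteration matters.

The theorem also shows how far a comparison of the loop bodies, as in \cite{PrebetP24}, can go.
If $B$ is transitive, then validity of $\alpha^*\le\beta^*$ implies validity of $\alpha\le\beta$.
If it is not, this fails for $\ctrl_a\equiv\ctrl_b;?R;\ctrl_b$ and $\plant_a\equiv\plant_b$.
Any further progress therefore requires unfolding the abstract loop.

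\section{Decidability of Refinement for Controllers with Memory}\label{sec:decide}

The controller $c:=c+k$ needs $k$ steps of $c:=c+1$, so the number of unfoldings depends on both controllers.
It may also fail to exist.
For example, $?u\ge0;u:=0$ is matched by iterating $(?u\ge1;u:=u-1)\cup(?u<1;u:=0)$, but not within any fixed number of steps.
This section gives a class of abstract controllers for which the number exists and is computable, whatever $\ctrl_a$ is.

\subsection{Cascades}

\begin{definition}[Cascade]
A \emph{cascade} is a map $F:\R^m\to\R^m$ whose coordinates are grouped into stages $z_1,\dots,z_h$ such that, for every $i$:
\begin{enumerate}
\item stage $i$ of $F(z)$ is a polynomial map in $z_i$ whose coefficients are semialgebraic functions of $z_1,\dots,z_{i-1}$;
\item this polynomial map is affine, or $z_i$ is a single coordinate.
\end{enumerate}
\end{definition}

The coefficients may be discontinuous, so a stage can branch on earlier stages.
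A linear filter $z:=M(y)z+w(y)$ of any dimension is a cascade with two stages, of which the first is the identity on $y$.

\begin{definition}[Cascade-bounded controller]\label{def:bounded}
A \emph{memory} consists of a semialgebraic map $\mu:\R^n\to\R^m$ and a cascade $F$ with
\[
\mu(x^+)\in\{\mu(x),\,F(\mu(x))\}\qquad\text{for all }(x,x^+)\in B.
\]
The controller $\ctrl_b$ is \emph{cascade-bounded} for the domain $R$ if there are memories $(\mu_1,F_1),\dots,(\mu_g,F_g)$, where $g\ge0$, and a number $\ell\ge1$ with the following property.
Every pair in $B^+$ is joined by a path $x_0,\dots,x_N$ such that $(\mu_1,\dots,\mu_g)$ takes no value more than $\ell$ times on $x_1,\dots,x_N$.
The memories and $\ell$ form a \emph{witness}.
\end{definition}

Witnesses can often be read off the program.
A variable is \emph{live} if some branch of $\ctrl_b;?R$ reads it before writing it.
A variable is a \emph{mode} if all assignments to it in $\ctrl_b$ assign numerical constants.
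In particular, variables that $\ctrl_b$ never writes are modes.

\begin{lemma}[Sufficient conditions]\label{lem:classes}
In each of the following cases, $\ctrl_b$ is cascade-bounded and a witness is computable from the given data.
\begin{enumerate}
\item $B^{\ell+1}\subseteq B^{\le\ell}$. For an idempotent controller this holds with $\ell=1$ for every $R$.
\item Every run of $\ctrl_b$ increases the variable $c$ by $1$.
\item Every live variable is a mode or a coordinate of one of finitely many given memories.
\end{enumerate}
\end{lemma}

Case 2 places no restriction on the rest of the controller.
Case 3 allows arbitrary tests on live variables and arbitrary outputs in variables that are not live.
It covers Example~\ref{ex:cruise}, with the memory $c$ and the memory $(T,r,v,i)$.
The proofs for this section are in Appendix~\ref{app:decide}.

\subsection{Generic Points}

A point $\zeta$ of a semialgebraic set $Z$ is \emph{generic} if the field $\Q(\zeta)$ has transcendence degree $\dim Z$ over $\Q$.
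Every nonempty $Z$ has generic points, and no point has larger transcendence degree.
An \emph{explicit field} is obtained from $\Q(X_1,\dots,X_d)$ by adjoining finitely many roots of given irreducible polynomials.
Algebraically, there are only finitely many kinds of generic points.

\begin{lemma}[Generic values]\label{lem:generic}
Given a nonempty semialgebraic set $Z$ and a semialgebraic map $f:Z\to\R^m$, one can compute finitely many pairs $(K,\gamma)$ of an explicit field $K$ and $\gamma\in K^m$ with the following property.
For every generic $\zeta\in Z$, one of the pairs has a field embedding $K\to\R$ that maps $\gamma$ to $f(\zeta)$.
\end{lemma}

Say that $L\ge1$ \emph{bounds $H$ from $e$ to $f$} if, for every $j\ge0$ with $H^j(e)=f$, the set $\{e,H(e),\dots,H^j(e)\}$ has at most $L$ elements.

\begin{lemma}[Bound for one stage]\label{lem:orbit}
Let $K$ be an explicit field and $e,f\in K^m$.
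Let $H:K^m\to K^m$ be affine, or let $m=1$ and $H$ be a polynomial.
Then one can compute a number that bounds $H$ from $e$ to $f$.
\end{lemma}

The stages of a cascade are treated one after another.
Either the earlier stages already limit the number of steps, or they become periodic.
In the second case, the next stage evolves by a fixed map over each period, and Lemma~\ref{lem:orbit} applies to it.

\begin{lemma}[Bound for cascades]\label{lem:cascade}
Given a cascade $F$ on $\R^m$, a nonempty semialgebraic set $Z$ and semialgebraic maps $e,f:Z\to\R^m$, one can compute a number that bounds $F$ from $e(\zeta)$ to $f(\zeta)$ for all generic $\zeta\in Z$.
\end{lemma}

\subsection{Decidability}

Lemma~\ref{lem:cascade} gives a number $k_0$ such that every generic point of $A$ that lies in $B^+$ lies in $B^{\le k_0}$.
If $A\setminus B^{\le k_0}$ still contains a generic point of $A$, then (D) fails.
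Otherwise this set has smaller dimension, and the argument is repeated with it.
This leads to the main result.

\begin{theorem}[Decidability for cascade-bounded controllers]\label{thm:decide}
Given a pair of control loops and a witness that $\ctrl_b$ is cascade-bounded for $R$, one can compute $k\ge1$ such that
\[
\alpha^*\le\beta^*\text{ is valid}\quad\text{iff}\quad\alpha\le\beta\cup\dots\cup\beta^k\text{ is valid,}
\]
and one can decide \textup{(D)} and \textup{(E)}.
Hence the validity of $\alpha^*\le\beta^*$ is decidable whenever the validity of $[\ctrl_a][\plant_a]R$ is decidable.
\end{theorem}

By Lemma~\ref{lem:classes}, the theorem of Prebet and Platzer is contained in the case $g=0$, $\ell=1$.
Condition (S) is trivial if $Q\to R$ is valid.
It is decidable if $R$ is algebraic, by \cite{PlatzerT20}, or if $\plant_a$ has a polynomial solution, by quantifier elimination.
For instance, it is decidable whether a loop with an arbitrary controller, an arbitrary polynomial differential equation for $v,\tau,t$, and a domain that implies $\tau\le T$ refines Example~\ref{ex:cruise}.

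\section{Undecidability of Refinement for General Controllers}\label{sec:undecide}

A pair of control loops has \emph{clock plants} if both plants are $\{t'=1\,\&\,\true\}$.
Then (E) and (S) are trivially true, so any hardness is due to the controllers.
The proofs for this section are in Appendix~\ref{app:undecide}.

\subsection{Equational Controllers}

Call $\ctrl_b;?R$ \emph{equational} if it has no nondeterministic assignments and each test is a Boolean combination of polynomial equations and of formulas that mention no variable written by $\ctrl_b$.
Polynomial assignments and choices are unrestricted.

\begin{theorem}[Finite unfolding for equational controllers]\label{thm:equational}
If $\ctrl_b;?R$ is equational, then $\alpha^*\le\beta^*$ is valid iff $\alpha\le\beta\cup\dots\cup\beta^k$ is valid for some $k$.
For clock plants, validity in this class is $\Sigma^0_1$-complete.
\end{theorem}

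The lower bound uses only a mode and counters that can be incremented or reset to $0$.
So Theorem~\ref{thm:decide} fails if memories may have a second update, even a constant one.

\subsection{Controllers with One Variable}

Inequalities let a controller read the digits of a real number.
These digits can encode an infinite computation, and a refinement can state that every real number fails to be a correct encoding.
A single variable gives only one pass over the digits, which by itself has the power of a finite automaton.
However, one quadratic assignment adds a shifted copy of the digits to the original.
The encoding in Appendix~\ref{app:undecide} is designed so that every finite error is visible to an automaton that reads these two tracks, for a suitable shift.

\begin{theorem}[$\Pi^1_1$-completeness]\label{thm:pi11}
Validity of $\alpha^*\le\beta^*$ for clock plants is $\Pi^1_1$-complete.
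It remains so under either of these restrictions:
\begin{enumerate}
\item The controllers mention only one variable $u$. All tests and assignments are affine, except for one quadratic assignment.
\item The controllers mention only $u$ and the clock $t$. All tests and assignments are affine.
\end{enumerate}
\end{theorem}

In particular, no sound calculus with a recursively enumerable, or even arithmetical, set of theorems proves all valid refinements of this form.

\subsection{The Remaining Hypotheses}

\begin{proposition}[Limits of Theorem~\ref{thm:decide}]\label{prop:limits}
\begin{enumerate}
\item Every safety question $I\to[\plant_a]R$ with first-order $I$ and $R$ reduces to the validity of a refinement of control loops with $\ctrl_b\equiv{?\true}$.
\item If controllers may reset $t$, then validity for clock plants is $\Pi^1_1$-hard even for idempotent $\ctrl_b$.
\item If arbitrary polynomial maps are allowed in place of cascades, then validity for clock plants is at least as hard as the Skolem problem for linear recurrences.
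\end{enumerate}
\end{proposition}

So both the hypothesis on (S) and the global clock are needed.
Decidability in the third case is not settled here.

\section{Conclusion}

Refinement of control loops splits into a safety question, a decidable comparison of differential equations, and the inclusion of one semialgebraic relation in the transitive closure of another.
That inclusion is decidable for cascade-bounded controllers, which include the idempotent ones as well as controllers with counters, integrators and filters.
It is $\Sigma^0_1$-complete for equational controllers and $\Pi^1_1$-complete in general, already for one variable.

The results concern validity.
Producing derivations in the \dRL{} calculus from the computed unfoldings, and bounding the cost of the procedure, are left for future work.

\appendix

\section{Proofs for Section~\ref{sec:split}}\label{app:split}

\begin{proof}[Theorem~\ref{thm:split}]
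Suppose that $\alpha^*\le\beta^*$ is valid, and consider a run of $\alpha$ from $\nu$ to $\omega$.
The controller does not mention $t'$ and the plant overwrites it.
So we may set $\nu(t')=0$ without changing $\omega$.
As $\omega(t')=1$, the run of $\beta^*$ from $\nu$ to $\omega$ has $N\ge1$ iterations and ends with $\plant_b$.
Hence $\omega$ satisfies $R$ and $y'=q(x)$.
It also satisfies $y'=p(x)$.
This proves (E) and (S).

For $(x_0,x^+)\in A$, apply the same argument to the run of $\alpha$ from $x_0$ to $x^+$ in which the plant has duration zero.
The clock has the same value in $\nu$ and $\omega$, and no controller writes it.
So all $N$ runs of $\plant_b$ have duration zero.
Each of them tests $R$ and leaves $x$ unchanged.
Therefore $(x_0,x^+)\in B^N$, which proves (D).

Conversely, assume (D), (E) and (S).
In a run of $\alpha$ from $\nu$ to $\omega$, the controller leads from $x_0$ to some $x^+$, and the plant follows a solution $\varphi$ from $x^+$.
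Since $Q$ holds at the start of $\varphi$, we have $(x_0,x^+)\in A$.
Every initial part of $\varphi$ is also a run of $\plant_a$.
By (E) and (S), both $p(x)=q(x)$ and $R$ hold all along $\varphi$, so $\varphi$ is a run of $\plant_b$.
By (D) there is a path $x_0,\dots,x_N=x^+$.
Run $\ctrl_b$ along this path, with a run of $\plant_b$ of duration zero at each of $x_1,\dots,x_{N-1}$.
These runs exist because $R$ holds there, and they change only $y'$.
Then follow $\varphi$, which overwrites $y'$.
This is a run of $\beta^N$ from $\nu$ to $\omega$.
So $\alpha\le\beta^*$ is valid, and by induction on the number of iterations so is $\alpha^*\le\beta^*$.

In both directions, the number of iterations of $\beta$ equals the length $N$ of the path.
Restricting to $1\le N\le k$ gives the second claim.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:decide}}\label{app:decide}

\begin{proof}[Lemma~\ref{lem:classes}]
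\emph{Case 1.}
A path with more than $\ell$ steps can be shortened, so $B^+=B^{\le\ell}$.
Take $g=0$.
If $\ctrl_b$ is idempotent, then every run of $\ctrl_b;?R;\ctrl_b;?R$ is a run of $\ctrl_b;\ctrl_b;?R$ and hence of $\ctrl_b;?R$.
So $B^2\subseteq B$.

\emph{Case 2.}
Take the memory $c$ with $F(c)=c+1$, and $\ell=1$.

\emph{Case 3.}
A run of $\ctrl_b;?R$ can be replayed from any state that has the same values of the live variables, using the same branch and the same nondeterministic values.
The replay writes the same values to the same variables, and the two final states again agree on the live variables.

Take a shortest path $x_0,\dots,x_N$ between two given points and fix a run for each step, where step $j$ leads to $x_j$.
Mark step $N$ and, for each variable, the last step that writes it, if any.
At most $n+1$ steps are marked.
Suppose that $x_i$ and $x_j$ with $i<j$ agree on the live variables and that none of the steps $i+1,\dots,j$ is marked.
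Delete these steps and replay the later ones.
Step $N$ remains, and every variable keeps its last write with the same value.
This gives a shorter path with the same ends, which is impossible.

So each valuation of the live variables occurs at most $n+2$ times.
On a path, a mode takes only its initial value and the constants assigned to it.
The modes therefore take at most $C$ joint values, for a number $C$ computable from the program.
The memories and modes determine the live variables, so $\ell=C(n+2)$ works.
\qed
\end{proof}

We use the following standard facts \cite[Ch.~2]{BochnakCR98}.
The dimension of a nonempty semialgebraic set is the largest $d$ such that some projection onto $d$ coordinates has an interior point.
It is thus computable.
The graph of a semialgebraic map has the same dimension as its domain.

Consider a set given by a quantifier-free formula.
A point of the set at which none of the nonzero polynomials of the formula vanishes is an interior point.
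Hence a set without interior lies in the zero set of a computable nonzero rational polynomial, namely their product.
A set with interior contains a point with algebraically independent coordinates, since countably many zero sets cannot cover a box.
Applied to projections, this shows that $\dim Z$ is the largest transcendence degree of a point of $Z$.

In explicit fields, arithmetic, equality tests and factorization of univariate polynomials are effective \cite[Ch.~19]{FriedJ08}.

\begin{proof}[Lemma~\ref{lem:generic}]
Let $G$ be the graph of $f$ and $d=\dim Z=\dim G$.
For a set $J$ of $d$ coordinates and $i\notin J$, the projection of $G$ onto $J\cup\{i\}$ has no interior.
Compute a nonzero rational polynomial $P_{J,i}(X_J,X_i)$ that vanishes on it.

For each $J$, start with the field $\Q(X_J)$ and process the coordinates $i\notin J$ in turn.
Factor $P_{J,i}$ as a polynomial in $X_i$ over the current field, choose an irreducible factor, and adjoin a root of it as the value of coordinate $i$.
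Discard $J$ if some $P_{J,i}$ does not involve $X_i$.
The finitely many sequences of choices give explicit fields $K$ with a value for each coordinate.
Let $\gamma$ list the values of the coordinates of $f$.

Now let $\zeta$ be generic and $w=(\zeta,f(\zeta))$.
Choose $d$ coordinates $J$ such that $w_J$ is algebraically independent.
Then $X_J\mapsto w_J$ embeds $\Q(X_J)$ into $\R$.
Each $w_i$ with $i\notin J$ is a root of the nonzero polynomial $P_{J,i}(w_J,X_i)$, hence of the image of one of its irreducible factors over the current field.
Choosing that factor extends the embedding to coordinate $i$.
The resulting embedding maps $\gamma$ to $f(\zeta)$.
\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:orbit}]
\emph{Affine maps.}
View $K$ as a finite-dimensional vector space over $\Q(X)=\Q(X_1,\dots,X_d)$ and append a coordinate that is constantly $1$.
So we may assume that $H$ is an $m\times m$ matrix over $\Q(X)$ and that $e,f\in\Q(X)^m$.
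Let $N$ be the least common multiple of the orders of the finitely many roots of unity of degree at most $m$ over $\Q$.
If
\begin{equation}\label{eq:periodic}
H^{m+N}e=H^me,
\end{equation}
then the whole orbit of $e$ has at most $m+N$ elements, and we are done.

Otherwise, find a point of $\Q^d$ at which all entries of $H,e,f$ are defined and \eqref{eq:periodic} fails.
Let $H_0,e_0,f_0$ be the values there.
The vectors $H_0^je_0$ are pairwise distinct.
Indeed, let $\chi\in\Q[Y]$ be the monic polynomial of least degree with $\chi(H_0)e_0=0$, so $\deg\chi\le m$.
A repetition would make $\chi$ a divisor of some $Y^i(Y^j-1)$ with $j\ge1$.
Then $\chi$ would be a power of $Y$ times distinct cyclotomic polynomials of degree at most $m$.
It would divide $Y^m(Y^N-1)$, contrary to the choice of the point.

By \cite{KannanL86}, it is decidable whether $H_0^je_0=f_0$ for some $j\ge0$.
If not, then $H^je=f$ never holds, and $L=1$ works.
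If so, this $j$ is unique and can be found by search.
It is the only possible solution of $H^je=f$, so $L=j+1$ works.

\emph{Polynomials of degree $D\ge2$.}
By \cite{Moriwaki00}, a finitely generated field $K$ of characteristic zero has a height $\mathrm{ht}:K\to[0,\infty)$ with two properties.
Only finitely many elements have height below any given bound, and $\mathrm{ht}(H(z))-D\cdot\mathrm{ht}(z)$ is bounded on $K$.
So $\mathrm{ht}(H(z))\ge2\,\mathrm{ht}(z)-C$ for some $C$, which gives $\mathrm{ht}(z)\le\max(\mathrm{ht}(H(z)),C)$.
Consequently, all elements of
\[
S=\{z\in K: H^j(z)=f\text{ for some }j\ge0\}
\]
have height at most $\max(\mathrm{ht}(f),C)$, and $S$ is finite.
To compute $S$, start from $\{f\}$ and keep adding the roots in $K$ of $H-w$, for the elements $w$ found so far, until nothing new appears.
No heights need to be computed.
Every orbit segment that ends in $f$ lies in $S$, so $L=|S|$ works.
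\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:cascade}]
The proof is by induction on the number of stages.
Without stages, take $L=1$.
Otherwise let $G$ be the cascade formed by all stages but the last, and split $e=(e_1,e_2)$ and $f=(f_1,f_2)$ accordingly.
Let $L_1$ be the bound for $G,e_1,f_1$ from the induction hypothesis, and put $P=L_1!$.

For each $r$ with $L_1\le r<L_1+P$ and each $\zeta\in Z$, define
\begin{align*}
w_r(\zeta)&=\text{the last stage of }F^r(e(\zeta)),\\
H_{r,\zeta}(z)&=\text{the last stage of }F^P\big(G^r(e_1(\zeta)),z\big).
\end{align*}
The map $H_{r,\zeta}$ is a composition of $P$ affine maps or of $P$ univariate polynomials.
So it is of the same kind, and its finitely many coefficients are semialgebraic functions of $\zeta$ with computable definitions.
Apply Lemma~\ref{lem:generic} to the map that lists these coefficients, $w_r$ and $f_2$.
Each resulting pair $(K,\gamma)$ describes a map and two points over $K$, to which Lemma~\ref{lem:orbit} applies.
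Let $L_2$ be the largest bound obtained for any $r$ and any pair.
Field embeddings are injective and commute with polynomial operations.
Hence $L_2$ bounds $H_{r,\zeta}$ from $w_r(\zeta)$ to $f_2(\zeta)$ for all these $r$ and all generic $\zeta$.

We claim that $L=L_1+P+PL_2$ works.
Fix a generic $\zeta$, omit it from the notation, and suppose that $F^j(e)=f$.
If $j<L_1$, there is nothing to prove.
Otherwise, since $G^j(e_1)=f_1$, two of the points $e_1,G(e_1),\dots,G^{L_1}(e_1)$ coincide.
So $G^{r+P}(e_1)=G^r(e_1)$ for all $r\ge L_1$.
Write $j=r+i_0P$ with $L_1\le r<L_1+P$.
Then
\[
F^{r+iP}(e)=\big(G^r(e_1),\,H_r^i(w_r)\big)\qquad\text{for all }i\ge0,
\]
and $H_r^{i_0}(w_r)=f_2$.
Thus the points $F^{r+iP}(e)$ with $0\le i\le i_0$ take at most $L_2$ values.
Each of the points $F^r(e),\dots,F^j(e)$ is the image of one of them under one of $F^0,\dots,F^{P-1}$.
Together with the first $r$ points of the orbit, this gives at most $L$ points.
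\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:decide}]
We construct semialgebraic sets $A=Z_0\supseteq Z_1\supseteq\cdots$.
If $Z_j$ is empty, stop with success.
Otherwise apply Lemma~\ref{lem:cascade} to $Z_j$ and each $F_i$, with $e(x,x^+)=\mu_i(x)$ and $f(x,x^+)=\mu_i(x^+)$.
Let $L_1,\dots,L_g$ be the bounds, and put
\[
k_j=\ell\,L_1\cdots L_g,\qquad Z_{j+1}=Z_j\setminus B^{\le k_j}.
\]

Every generic point $(x,x^+)$ of $Z_j$ that lies in $B^+$ lies in $B^{\le k_j}$.
To see this, take a path as in Definition~\ref{def:bounded}.
Each step keeps $\mu_i$ or applies $F_i$ to it.
So the values of $\mu_i$ on the path form an orbit segment of $F_i$ from $\mu_i(x)$ to $\mu_i(x^+)$, which has at most $L_i$ elements.
The tuple of memories thus takes at most $L_1\cdots L_g$ values, each at most $\ell$ times after the start.
Hence the path has at most $k_j$ steps.

If $Z_{j+1}$ is nonempty and has the same dimension as $Z_j$, stop with failure.
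In that case a generic point of $Z_{j+1}$ is generic in $Z_j$ and is not in $B^{\le k_j}$, so it lies in $A\setminus B^+$.
Otherwise continue with $Z_{j+1}$.
The dimension drops each time, so the procedure stops.

Let $k$ be the maximum of $1$ and all $k_j$ computed.
Success means $A\subseteq B^{\le k}$, and failure means $A\not\subseteq B^+$.
So the procedure decides (D), and (D) is equivalent to $A\subseteq B^{\le k}$.
The remaining claims follow from Theorem~\ref{thm:split} and the decidability of (E).
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:undecide}}\label{app:undecide}

\begin{proof}[Theorem~\ref{thm:equational}]
Let $\Phi$ be the finite set of subformulas from which the tests are built and which mention no written variable.
Their truth values are constant along every path.
Substitute the assignments along each branch.
This defines each $B^j$ by a Boolean combination of formulas of $\Phi$, evaluated at $x$, and of polynomial equations in $(x,x^+)$.

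We show by induction on the dimension that every semialgebraic $Z\subseteq B^+$ lies in some $B^{\le k}$.
This is clear if $Z$ is empty.
Otherwise, call two generic points of $Z$ equivalent if they satisfy the same rational polynomial equations and the same formulas of $\Phi$.
Lemma~\ref{lem:generic} for the identity map shows that there are finitely many classes.
Equivalent points lie in the same sets $B^j$.
So some $B^{\le k}$ contains all generic points of $Z$.
Then $Z\setminus B^{\le k}$ is empty or has smaller dimension, and the induction hypothesis applies.
The first claim follows with $Z=A$ from Theorem~\ref{thm:split}.
For clock plants it gives membership in $\Sigma^0_1$, because $A\subseteq B^{\le k}$ is decidable for each $k$.

For hardness, let $P(c_1,\dots,c_m)$ be an integer polynomial, and put
\begin{align*}
\ctrl_a&\equiv{?(c_1=0\land\dots\land c_m=0\land u=0)};\ u:=1,\\
\ctrl_b&\equiv\Big(\bigcup_{i=1}^m c_i:=c_i+1\Big)\cup\big(?P(c)=0;\ c_1:=0;\dots;c_m:=0;\ u:=1\big).
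\end{align*}
Then (D) holds iff $P$ has a zero in $\mathbb{N}^m$, which is $\Sigma^0_1$-complete \cite{Matiyasevich93}.
\qed
\end{proof}

\subsection{Encoding Recurrent Computations}

Consider a nondeterministic Turing machine with a one-way infinite tape.
A configuration is \emph{recurrent} if its state is the start state.
A computation is \emph{recurrent} if it starts on the blank tape and passes through infinitely many recurrent configurations.
Whether a given machine has a recurrent computation is $\Sigma^1_1$-complete \cite[Prop.~5.1]{HarelPS83}.

Write the $j$-th configuration of a computation as a word of length $j$ over an alphabet $\Gamma$ of tape symbols, where the scanned cell also carries the state.
Write $c\vdash\tilde c$ if $|\tilde c|=|c|+1$ and $\tilde c$ is a successor configuration of $c$.
A finite automaton that reads both words in parallel from the left can decide this.

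Let $\Sigma$ be the disjoint union of $\{0,1,\#\}$ and $\Gamma$.
A \emph{block} is a word $\#c_1\#c_2\#\cdots\#c_m\#$ with $m\ge2$ and $c_j\in\Gamma^+$, in which $c_1$ is the initial configuration of length $1$, $|c_2|=2$, and $c_m$ is recurrent.
The set $\mathcal B$ of blocks is regular.
In a sequence $\xi=\xi_1\xi_2\cdots$ over $\Sigma$, a \emph{row} is an occurrence of a word of $\Gamma^+$ between two symbols $\#$.
A row is \emph{final} if it is followed by $\#1$.
Call $\xi$ \emph{correct} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] Every prefix of $\xi$ is a prefix of a word in $(1^+0^*\mathcal B)^*$.
\item[(C2)] $\xi$ ends neither in $0^\omega$ nor in $1^\omega$.
\item[(C3)] If $\xi_r=1$, $i>r$, none of $\xi_{r+1},\dots,\xi_i$ is $1$, and $\xi_i\ne0$, then $\xi_{i-r}=1$.
\item[(C4)] Any two rows $c,\tilde c$ with $|\tilde c|=|c|+1$ satisfy $c\vdash\tilde c$, wherever they occur.
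\item[(C5)] If $c\#d$ and $\tilde c\#\tilde d$ are pairs of adjacent rows with $|\tilde c|=|c|+1$, then $|\tilde d|=|d|+1$.
\item[(C6)] Distinct final rows have distinct lengths.
\end{enumerate}

\begin{lemma}\label{lem:correct}
A correct sequence exists iff the machine has a recurrent computation.
\end{lemma}

\begin{proof}
Let $c_1\vdash c_2\vdash\cdots$ be a computation with recurrent configurations at times $2\le m_1<m_2<\cdots$.
Put $b_j=\#c_1\#\cdots\#c_{m_j}\#$, let $w_0$ be empty, and define
\[
w_j=w_{j-1}\,1^{|b_j|}\,0^{|w_{j-1}|}\,b_j.
\]
Let $\xi$ be the limit of these words.
Every row of length $j$ is $c_j$, and all conditions except (C3) are immediate.
The premise of (C3) forces $r=|w_{j-1}|+|b_j|$ for some $j$, and $i=r+|w_{j-1}|+h$ with $1\le h\le|b_j|$.
Then $\xi_{i-r}=\xi_{|w_{j-1}|+h}=1$.

Conversely, let $\xi$ be correct.
It starts with $1$ by (C1).
If it had a last $1$, at position $r$, then (C3) would give $\xi_i=0$ for all $i>2r$, contrary to (C2).
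As $\xi$ does not end in $1^\omega$, it has infinitely many maximal runs of $1$s.
By (C1), $\xi\in(1^+0^*\mathcal B)^\omega$.

In a block $\#c_1\#\cdots\#c_m\#$ we have $|c_1|=1$ and $|c_2|=2$.
Applying (C5) to $c_{j-1}\#c_j$ and $c_j\#c_{j+1}$ gives $|c_j|=j$ for all $j\le m$ by induction.
The last row of each block is final and recurrent, and by (C6) these rows have unbounded lengths.
So there are rows of every length.
Choose one row of each length, a final one whenever possible.
By (C4) they form a computation, which is recurrent.
\qed
\end{proof}

Identify $\Sigma$ with $\{0,\dots,s-1\}$, keeping $0$ and $1$, so that $s\ge4$.
Put $\xi_0=s$ and $\xi_i=0$ for $i<0$.
For a shift $r\ge1$, let $\xi^{(r)}$ be the sequence of the pairs $(\xi_i,\xi_{i-r})$ for $i=0,1,2,\dots$.
Its two components are called \emph{tracks}.

\begin{lemma}\label{lem:automaton}
From the machine one can compute a nondeterministic finite automaton $\mathcal N$ such that $\xi$ violates one of \textup{(C1)} and \textup{(C3)--(C6)} iff $\mathcal N$ accepts a prefix of $\xi^{(r)}$ for some $r\ge1$.
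\end{lemma}

\begin{proof}
The automaton guesses the violated condition.
For (C1) it checks a regular property of the first track.
For (C3) it recognizes position $r$ by the symbol $s$ on the second track, and checks that the first track has $1$ there.
Before the next $1$ on the first track, it looks for a pair $(g,h)$ with $g\notin\{0,1\}$ and $h\ne1$.

For (C4) it looks for one row on each track such that they start simultaneously, their lengths differ by one, and the longer is not a successor of the shorter.
For (C6) it looks for one final row on each track such that they start and end simultaneously.
For (C5) it looks for $\#c\#d\#$ on one track and $\#\tilde c\#\tilde d\#$ on the other, with the middle symbols aligned.
It checks that the second word starts exactly one position earlier and does not end exactly one position later.
All these patterns are regular.

Both tracks are copies of $\xi$ and $r\ge1$, so every pattern found is a real violation.
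Conversely, a violation of (C1) is found with any shift, and one of (C3) with the shift $r$ named there.
A violation of (C4)--(C6) involves two distinct occurrences of $\#$ that have to be aligned.
It is found when $r$ is their distance.
\qed
\end{proof}

\subsection{Searching for Errors with One Variable}

\begin{proof}[Theorem~\ref{thm:pi11}]
By Theorem~\ref{thm:split}, validity for clock plants is equivalent to (D).
This has the form $\forall x,x^+\in\R^n\ \exists k\in\mathbb N\ \phi_k(x,x^+)$ for a computable sequence of quantifier-free formulas $\phi_k$.
The sign of a rational polynomial at a real point is arithmetical in a Cauchy name of the point.
So the problem is in $\Pi^1_1$.
For hardness, by Lemma~\ref{lem:correct} it suffices to compute controllers for which (D) holds iff no sequence is correct.

\emph{Control graphs.}
Consider a finite graph with nodes $0,1,2,\dots$ that acts on one register $v\in[0,1)$.
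Each edge carries a test $\phi(v)$ and a polynomial $f$.
It can be taken if $\phi(v)$ holds and $0\le f(v)<1$, and it replaces $v$ by $f(v)$.
Node $0$ is initial.
Node $1$ is accepting, and all edges into it have $f=0$.
Represent node $i$ with register $v$ by $u=i+v$.
Let $\ctrl_b$ be the choice, over all edges $i\to j$, of the programs
\[
?\big(0\le u-i<1\land\phi(u-i)\big);\quad u:=j+f(u-i);\quad ?(j\le u<j+1).
\]
With $\ctrl_a\equiv{?(0\le u<1)};u:=1$, condition (D) says that the graph accepts every $v_0\in[0,1)$.

Put $\kappa=s+1$ and $\lambda=2\kappa^3$.
The \emph{digits} of $v$ are those of its base-$\lambda$ expansion that does not end in $(\lambda-1)^\omega$.
Every sequence over $\Sigma$ is the digit sequence of some $v$.
An edge with $f(v)=(d+v)/\lambda$ \emph{pushes} the digit $d$.
An edge with $f(v)=\lambda v-d$ can be taken exactly if the first digit is $d$, and \emph{pops} it.
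So a graph can run any finite automaton on the digits of its register.

From the initial node, the graph enters one of two parts.
The first part pops digits.
It may accept after popping a digit $d\ge s$, or when $v=0$ or $v=1/(\lambda-1)$.
So it accepts $v_0$ unless the digits of $v_0$ form a sequence $\xi$ over $\Sigma$ that satisfies (C2).
It remains to build a second part that accepts such a $v_0$ iff $\mathcal N$ accepts a prefix of some $\xi^{(r)}$.
By Lemma~\ref{lem:automaton}, the graph then accepts exactly the numbers whose digits do not form a correct sequence.
Write
\[
\eta=s+v_0=\sum_{i\ge0}\xi_i\lambda^{-i},\qquad\text{so that }s\le\eta<\kappa.
\]
A pair $(g,h)$ with $0\le g,h\le s$ is \emph{coded} by the digit $g+2\kappa h$.
This coding is injective, and all codes are below $2\kappa^2$.

\emph{Restriction 1.}
The second part pushes $s$, any number of zeros, $1$, and again any number of zeros.
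This gives $v=\lambda^{-r}(1+\lambda^{-e}\eta)$ for arbitrary $r,e\ge1$.
Then a single edge replaces $v$ by
\[
v+\kappa v^2=\lambda^{-r}+\kappa\lambda^{-2r}+\lambda^{-(r+e)}\sum_{i\ge0}(\xi_i+2\kappa\xi_{i-r})\lambda^{-i}+\kappa\eta^2\lambda^{-J},
\]
where $J=2(r+e)$.
Let $\delta_j$ be the total coefficient of $\lambda^{-j}$ in the first three summands.
It is an integer with $0\le\delta_j\le\kappa+s+2\kappa s<2\kappa^2$.
The new value equals $\sum_{j<J}\delta_j\lambda^{-j}+\rho\lambda^{-J}$ with $\rho=\kappa\eta^2+\sum_{j\ge J}\delta_j\lambda^{J-j}$.
Since $s\ge4$,
\[
2\kappa^2\le\kappa s^2\le\rho<\kappa^3+4\kappa^2\le\lambda.
\]
So the new value lies in $[0,1)$, its digit at each position $j<J$ is $\delta_j$, and its digit at position $J$ is too large to be a code.

The graph now pops a word of the form $0^*\,1\,0^*\,\kappa\,0^*$.
It then pops codes, the first of which must be $s$, and feeds the decoded pairs to $\mathcal N$.
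It accepts when $\mathcal N$ does, and blocks on any unexpected digit.
If $e\le r$, the second nonzero digit is at position $r+e$ and equals $s$ or $s+\kappa$, so the graph blocks.
If $e>r$, then $\mathcal N$ can read exactly the first $r+e$ pairs of $\xi^{(r)}$, after which the graph blocks at position $J$.
As $r$ and $e$ are arbitrary, the second part accepts as required.

\emph{Restriction 2.}
Use $\ctrl_a\equiv{?(0\le u<1\land u=t)};u:=1$ instead, and allow the edges to read $t$.
Then $t=v_0$ throughout.
The second part pushes $s$ and $r\ge1$ zeros, which gives $v=\lambda^{-r-1}\eta$.
It replaces $v$ by
\[
(s+t)/\lambda+2\kappa v=\lambda^{-1}\sum_{i\ge0}(\xi_i+2\kappa\xi_{i-r})\lambda^{-i}.
\]
The digits of this number are the codes of $\xi^{(r)}$, and the graph runs $\mathcal N$ on them.
\qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:limits}]
1. Take $\ctrl_a\equiv{?I}$, $\ctrl_b\equiv{?\true}$ and $q=p$.
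Then (E) is trivial and (S) is the given safety question.
By runs of duration zero, (S) implies that $I\land Q\to R$ is valid, which is (D).

2. Let $\ctrl_a$ and $\ctrl_b$ be the controllers constructed for restriction 1 of Theorem~\ref{thm:pi11}.
Replace them by
\[
?t=0;\ \ctrl_a\qquad\text{and}\qquad ?\true\cup(?t=1;\ t:=0;\ \ctrl_b).
\]
The latter is idempotent, because its right branch cannot be taken twice in a row.
Starting at $t=0$, the new abstract loop can perform any sequence of steps of $\ctrl_b$ by waiting one time unit before each, and can then wait until $t$ has any nonnegative value.
It has no other way of changing $u$.
So the new refinement is valid iff the original controllers satisfy (D).

3. Let $F$ be a polynomial map and $e\ne f$ rational points.
Let $\ctrl_b$ replace $z$ by $F(z)$, using auxiliary variables that it writes first and finally sets to $0$.
These variables are not live, so the proof of Lemma~\ref{lem:classes} gives a witness with the single memory $(z,F)$.
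Let $\ctrl_a$ test $z=e$, set $z$ to $f$, and set the auxiliary variables to $0$.
Then (D) holds iff $F^j(e)=f$ for some $j$.
The Skolem problem reduces to this question \cite[Thm.~3.3]{MullnerMK24}.
\qed
\end{proof}

\end{document}
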